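# A characterization of Norton-balanced distance-regular graphs, and the kite conjecture for diameter at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Terwilliger introduced the Norton-balanced condition for $Q$-polynomial distance-regular graphs. Under an extra regularity hypothesis they found a necessary condition for it, and they conjectured that Norton-balanced graphs have constant kite functions. For diameter $D\ge4$ we give necessary and sufficient conditions with no extra hypothesis, and we prove the conjecture. We also classify the Norton-balanced structures with $\gamma^*=0$ and $D\geq4$.

## 1. Introduction

Let $\Gamma$ be a distance-regular graph with vertex set $X$, diameter $D\ge3$, valency $k\ge3$ and intersection numbers $a_i,b_i,c_i$. Put $V=\mathbb R^X$. Let $E=E_1=|X|^{-1}\sum_i\theta_i^*A_i$ be a $Q$-polynomial primitive idempotent, with eigenvalue $\theta$ and Krein parameter $a_1^*=q^1_{11}$. There are scalars $\beta,\gamma^*$ with
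$$\theta^*_{i-1}-\beta\theta_i^*+\theta^*_{i+1}=\gamma^*\qquad(1\le i\le D-1).$$

The Norton product on $EV$ is $u\star v=E(u\circ v)$. Following [NT], call $E$ *Norton-balanced* if for all $x,y,i,j$,
$$\sum_{z\in\Gamma_i(x)\cap\Gamma_j(y)}E\hat z\ \in\ \operatorname{Span}\{E\hat x,\ E\hat y,\ E\hat x\star E\hat y\}.$$

For $\partial(x,y)=i$, let $x_y^\pm$ be the characteristic vector of $\Gamma(x)\cap\Gamma_{i\pm1}(y)$. For $2\le i\le D$ and $z\in\Gamma(x)\cap\Gamma_{i-1}(y)$, the *kite function* is
$$\zeta_i(x,y,z)=|\Gamma(x)\cap\Gamma_{i-1}(y)\cap\Gamma(z)|.$$
Its overall average is denoted $z_i$. If $\Gamma$ has $N_4$ cliques of size four, then
$$z_2=\frac{|X|ka_1(a_1-1)-24N_4}{|X|kb_1}.$$
The graph is *reinforced* if, for each $i$, the average of $\zeta_i$ over $z$ alone and its average over $x$ alone are both constant.

### Previous results

Nomura and Terwilliger [NT, Definition 15.1] define explicit polynomials $\Phi_2,\dots,\Phi_{D-1}$ of degree at most 2, which depend only on the intersection numbers. We need only formula (7) below for $\Phi_i(z_2)$. They call $E$ a *dependency candidate* (DC) if the $\Phi_i$ have a common root. They prove the following.

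* For $D\ge4$, their main theorem lists the parameter sets that are DC [NT, Theorem 16.5].
* If $\Gamma$ is **reinforced** and $E$ is Norton-balanced, then $E$ is DC [NT, Lemma 16.4]. The Doob graphs are DC but not Norton-balanced.
* If $\Gamma$ is **reinforced**, then $E$ is Norton-balanced if and only if $\Phi_i(z_2)=0$ for all $i$ and, when $\gamma^*\ne0$, a further $D-2$ quantities are nonzero [NT, Propositions 15.5, 15.6].
* If $a_1^*=0$, then $E$ is Norton-balanced if and only if it is dual-bipartite or almost dual-bipartite [NT, Lemmas 5.3, 6.5].

They conjecture that the kite functions are constant whenever $E$ is Norton-balanced [NT, Conjecture 31.4]. They obtain this implication for the quadratic forms graphs with $D\ge4$, by a computation specific to those parameters [NT, Lemma 29.7]. The later paper [TW] treats the Norton algebra of the bilinear forms graphs. I know of no other progress on the conjecture.

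### New results

Put $t_i=\theta_i^*/\theta_0^*$ and $d_i=t_{i-1}-t_i$. Let $e_y$ be the unit vector in the direction of $E\hat y$, so that $\langle e_y,e_w\rangle=t_{\partial(y,w)}$.

Given a base vertex $x$, let $U=EV\cap e_x^\perp$, and let $f_y$ be the orthogonal projection of $e_y$ to $U$. Define symmetric operators on $U$ by
$$H=H_x=\sum_{z\in\Gamma(x)}f_zf_z^{\mathsf t},\qquad Y=Y_x=\frac{d_1I-H}{b_1d_2}.$$
Both are affine functions of Norton multiplication by $e_x$ (Section 2). Define polynomials in $s$ by
$$g=d_1-b_1d_2s,\qquad \phi_2=s+\epsilon_1,\qquad \psi_2=(1+\epsilon_2)s+\epsilon_1-\epsilon_2,$$
where $\epsilon_i=(t_1-t_{i+1})/(1-t_i)$. Thus $H=g(Y)$. Finally put
$$T=d_2d_3\,g\,\bigl[\,s(c_2d_2\phi_2-b_2d_3\psi_2)-g\phi_2\psi_2\,\bigr].$$

**Theorem A.** *Let $D\ge4$ and $a_1^*\ne0$. The following are equivalent.*

* (a) *$E$ is Norton-balanced.*
* (b) *The vectors $Ex_y^-,Ex_y^+,E\hat x,E\hat y$ are linearly dependent whenever $\partial(x,y)\in\{2,3\}$.*
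* (c) *$\Phi_i(z_2)=0$ for at least one $i$ with $2\le i\le D-1$.*
* (d) *$\Phi_i(z_2)=0$ for all $i$ with $2\le i\le D-1$.*
* (e) *For every $x$, the operator $Y_x$ has at most two distinct eigenvalues, and they are roots of $T$.*
* (f) *For every $x$, the irreducible modules with dual endpoint $1$ of the real Terwilliger algebra at $x$ are thin and form at most two isomorphism classes.*

*For $D=3$ and $a_1^*\neq0$, conditions (c)–(f) are equivalent and imply (a).*

So for $D\ge 4$ the Norton-balanced property is decided by the intersection numbers and the number of 4-cliques. When $a_1^*\ne0$, it is decided by a single equation.

**Theorem B.** *Let $D\ge4$ and let $E$ be Norton-balanced. Then $\zeta_i$ is constant for $2\le i\le D$. In particular $\Gamma$ is reinforced and $E$ is DC, so its parameters appear in the list of [NT, Theorem 16.5].*

**Theorem C.** *Let $D\ge4$ and $\gamma^*=0$. Then $E$ is Norton-balanced if and only if one of the following holds:*

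* *$E$ is dual-bipartite or almost dual-bipartite;*
* *$\Gamma$ is a Hamming or Johnson graph and $\theta$ is its second largest eigenvalue.*

**Theorem D.** *Let $D\ge3$. Every distance-regular graph with the intersection numbers of $J_q(2D,D)$, $\frac12D_{2D}(q)$ or $\frac12D_{2D+1}(q)$ has a Norton-balanced idempotent and constant kite functions.*

The case $D=3$ of the conjecture is not settled here. The final remark says what remains.

Two ideas come from earlier work. Up to scaling and a change of variable, $T$ is the Terwilliger polynomial (see [GK1]); we derive the properties we need. Propagating the coefficient of a linear dependence along paths, as at the start of Section 5.1, is taken from [NT, Section 29].

## 2. Preliminaries

We write $\operatorname{av}$ for an average. We use three standard facts.

**(F1)** The $t_i$ are distinct, $t_0=1$, and $|t_i|<1$ for $1\le i\le D-1$. Also $\sum_{z\in\Gamma(y)}e_z=\theta e_y$ and $\theta=kt_1$. See [NT, Section 4].

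**(F2)** The entrywise product of two vectors of $EV$ lies in $E_0V+E_1V+E_2V$. The average over $\Gamma_i(x)$ of any vector in this sum is a polynomial of degree at most 2 in $t_i$, for $0\le i\le D$. This follows from the $Q$-polynomial property.

**(F3)** (Balanced set condition [T1].) If $\partial(x,y)=h\ge1$ and $p^h_{jl}\ne0$, then
$$\operatorname*{av}_{z\in\Gamma_j(x)\cap\Gamma_l(y)}e_z-\operatorname*{av}_{z\in\Gamma_l(x)\cap\Gamma_j(y)}e_z=\frac{t_j-t_l}{1-t_h}(e_x-e_y).$$

Fix a base vertex $x$. For $y\in\Gamma_i(x)$ with $i\geq1$, put
$$C_y=\operatorname*{av}_{z\in\Gamma(x)\cap\Gamma_{i-1}(y)}f_z,\qquad B_y=\operatorname*{av}_{z\in\Gamma(x)\cap\Gamma_{i+1}(y)}f_z.$$
Terms involving $B_y$ are omitted when $i=D$. Both vectors lie in $\operatorname{im}H$, which is the span of the $f_z$ with $z\in\Gamma(x)$. These $f_z$ sum to zero, and $\langle f_z,f_y\rangle=t_{\partial(z,y)}-t_1t_i$. Hence
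$$Hf_y=c_id_iC_y-b_id_{i+1}B_y.\tag{1}$$
In particular $B_z=Yf_z$ for $z\in\Gamma(x)$.

For $1\le i\le D-1$, the components of $C_y$ and $B_y$ orthogonal to $f_y$ are
$$P_y=C_y-\sigma_i^-f_y,\qquad Q_y=B_y-\sigma_i^+f_y,\qquad\text{where }\ \sigma_i^\pm=\frac{t_{i\pm1}-t_1t_i}{1-t_i^2}.$$
With $g_i=c_id_i\sigma_i^--b_id_{i+1}\sigma_i^+$, equation (1) becomes
$$(H-g_i)f_y=c_id_iP_y-b_id_{i+1}Q_y.\tag{2}$$
This vector is orthogonal to $f_y$. By (F3), the vectors $P_y$, $Q_y$ and (2) are unchanged when $x$ and $y$ are interchanged.

Put $\delta_i=(t_1-t_{i-1})/(1-t_i)$. Then (F3) gives
$$\operatorname*{av}_{w\in\Gamma(y)\cap\Gamma_{i-1}(x)}f_w=C_y+\delta_if_y,\qquad \operatorname*{av}_{w\in\Gamma(y)\cap\Gamma_{i+1}(x)}f_w=B_y+\epsilon_if_y.\tag{3}$$
Counting geodesics from $x$ to $y$ gives, for $i\ge2$,
$$C_y=\operatorname*{av}_{w\in\Gamma(y)\cap\Gamma_{i-1}(x)}C_w.\tag{4}$$

**The Norton product.** By [T2] (see [NT, Lemma 5.2, Proposition 5.9]), we have $e_x\star e_x=ae_x$, where $a$ is a positive multiple of $a_1^*$. The same source shows that, modulo $E\hat x$,
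$$|X|(\theta-\theta_2)\,E\hat x\star E\hat y\equiv\theta_0^*\,(d_iEx_y^--d_{i+1}Ex_y^+)+(\theta_2-k)E\hat y,$$
where $\theta_2$ is the eigenvalue of $E_2$.

The form $\langle u\star v,w\rangle$ is symmetric, so $e_x\star U\subseteq U$. By (1) there are constants $c\ne0$ and $g_*$ with $e_x\star u=c(H-g_*)u$ for all $u\in U$. Expanding $f_y=e_y-t_ie_x$ gives $\langle e_x\star f_y,f_y\rangle=at_i(1-t_i)$. Hence
$$g_i=g_*+\frac ac\cdot\frac{t_i}{1+t_i}.\tag{5}$$
If $a_1^*\ne0$, then $g_1,\dots,g_{D-1}$ are distinct, and so $H$ is not scalar. If $a_1^*=0$, then $\star$ vanishes [NT, Lemma 5.3] and $H=g_*I$.

By [NT, Lemmas 6.7, 6.8], $E$ is Norton-balanced if and only if $P_y$ and $Q_y$ are multiples of $(H-g_i)f_y$ whenever $2\le i=\partial(x,y)\le D-1$. Condition (b) says that $P_y,Q_y$ are linearly dependent at distances 2 and 3. So (a) implies (b).

**The polynomials $\Phi_i$.** Put $\gamma_0=\gamma^*/\theta_0^*$ and let $2\le i\le D-1$. In our normalization, [NT, Lemmas 13.2, 13.3] read
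$$\langle P_y,Q_y\rangle=\kappa_i:=\gamma_0\,\frac{t_i-t_1}{1+t_i}.\tag{6}$$
Let a bar denote the average over all pairs $(x,y)$ at distance $i$. Averaging [NT, Lemmas 11.6, 12.6] and substituting in [NT, Lemma 15.2] gives
$$\Phi_i(z_2)=\frac{b_ic_i}{d_2^2}\Bigl(\,\overline{\|P_y\|^2}\cdot\overline{\|Q_y\|^2}-\kappa_i^2\Bigr).\tag{7}$$
None of these lemmas assumes that $\Gamma$ is reinforced.

By Cauchy–Schwarz, $\Phi_i(z_2)\ge0$. Equality holds if and only if one nontrivial linear relation between $P_y$ and $Q_y$ holds, with the same coefficients, for all pairs at distance $i$.

## 3. Moment identities

Put $Z=(s-1)/(1-t_2)$ and $L=Z+1/d_1$. Define polynomials in $s$ of degree at most 1:
$$\phi_i=(1-t_i)(L+\delta_iZ),\qquad \psi_i=(1-t_i)(L+\epsilon_iZ),\qquad W_i=c_id_i\phi_i-b_id_{i+1}\psi_i.$$
For $i=2$ these agree with Section 1. We have $\phi_1=1$, $\psi_1=s$ and $W_1=g$. Since $\delta_i\ne\epsilon_i$, the polynomials $\phi_i,\psi_i$ are linearly independent.

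**Lemma 1.** *The following hold for $1\le i\le D-1$.*

1. *$\phi_{i+1}=s+\epsilon_i\phi_i$ and $\psi_i=\phi_{i+1}-d_{i+1}/d_1$.*
2. *The sequences $\nu_i=c_id_i-b_id_{i+1}$ and $\nu_i'=c_id_i\delta_i-b_id_{i+1}\epsilon_i$ are affine functions of $t_i$.*
3. *$sW_i-g\phi_i\psi_i=(1-t_i)(t_1-t_i)\Theta$, for a nonzero polynomial $\Theta$ independent of $i$.*

*Proof.* (1) Let $G(u,v)=u^2-\beta uv+v^2-\gamma_0(u+v)$. The recurrence for the $t_i$ shows that $G(t_{i-1},t_i)$ is a constant $\varrho$. So $G(u,t_i)-\varrho=(u-t_{i-1})(u-t_{i+1})$. Now $G(t_1,t_i)=G(t_i,t_1)$ and the recurrence give
$$(1-t_i)\delta_i\epsilon_i=t_2-t_i,\qquad(1-t_i)(\delta_i+\epsilon_i)=2t_1-\beta t_i-\gamma_0.\tag{8}$$
Since $s=d_1L+d_2Z$, we get $s+\epsilon_i\phi_i=(1-t_{i+1})L+(t_1-t_i)Z=\phi_{i+1}$. Also $\phi_{i+1}-\psi_i=d_{i+1}(L-Z)=d_{i+1}/d_1$.

(2) By (F1), $\nu_i=(\theta-k)t_i$. Next,
$$(1-t_i)\nu_i'=(t_1+t_i)\nu_i-\bigl[c_i(t_{i-1}^2-t_i^2)+b_i(t_{i+1}^2-t_i^2)\bigr].$$
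The bracket results from applying $A-kI$ to the function $y\mapsto t^2_{\partial(x,y)}$. By (F2), the right side is a polynomial of degree at most 2 in $t_i$, also for $i=0$. It vanishes at $i=0$, so this polynomial is divisible by $1-t_i$.

(3) The quotient $W_i/(1-t_i)=L\nu_i+Z\nu_i'$ is affine in $t_i$. By (8), so is $\phi_i\psi_i/(1-t_i)$. The expression $sW_i-g\phi_i\psi_i$ vanishes for $i=1$, which gives the factorization.

To see that $\Theta\ne0$, take $i=2$. If $\epsilon_1\ne\epsilon_2$, the constant term is nonzero. If $\epsilon_1=\epsilon_2$, then $1+\epsilon_2=(1-t_2)/d_1\ne0$ and the degree is 3. ∎

Thus $T$ is a nonzero multiple of $g\Theta$. Write $\mathbb E_i$ for the average over $y\in\Gamma_i(x)$, and put $S_i=k\,\mathbb E_i\,f_yf_y^{\mathsf t}$.

**Lemma 2.** *For $1\le i\le D-1$,*
$$k\,\mathbb E_i\,C_yf_y^{\mathsf t}=H\phi_i(Y),\qquad k\,\mathbb E_i\,B_yf_y^{\mathsf t}=H\psi_i(Y),\qquad k\,\mathbb E_i\,C_yB_y^{\mathsf t}=HY.$$
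*Moreover $HS_i=S_iH=HW_i(Y)$.*

*Proof.* Fix $z\in\Gamma(x)$. Put $\Omega_i=\Gamma_i(x)\cap\Gamma_{i-1}(z)$ and $F_i=\operatorname{av}_{y\in\Omega_i}f_y$.

For $y\in\Omega_i$ we have $\Gamma(x)\cap\Gamma_{i+1}(y)\subseteq\Gamma(x)\cap\Gamma_2(z)$. Each vertex of the larger set occurs for exactly $p^2_{i-1,i+1}$ choices of $y$. Hence
$$\operatorname*{av}_{y\in\Omega_i}B_y=B_z=Yf_z.$$

Every vertex of $\Omega_{i+1}$ has $c_i$ neighbours in $\Omega_i$. So averaging the second equation of (3) over $\Omega_i$ gives $F_{i+1}=Yf_z+\epsilon_iF_i$. By Lemma 1, $F_i=\phi_i(Y)f_z$. By (F3) for the pair $x,z$, the average of $f_y$ over $\Gamma_i(x)\cap\Gamma_{i+1}(z)$ is $F_{i+1}-(d_{i+1}/d_1)f_z=\psi_i(Y)f_z$.

The three displayed formulas follow on interchanging the sums over $y$ and $z$. With (1) they give $HS_i=HW_i(Y)$. This operator is symmetric, so it also equals $S_iH$. ∎

It follows that
$$k\,\mathbb E_i\,C_yQ_y^{\mathsf t}=H\ell_i(Y),\qquad\text{where }\ \ell_i=s-\sigma_i^+\phi_i.\tag{9}$$
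The polynomials $\ell_2$ and (when $D\ge4$) $\ell_3$ are nonzero, because $\phi_2(0)=\epsilon_1$ and $\phi_3(0)=\epsilon_1\epsilon_2$ are nonzero.

**Lemma 3.** *For $2\le i\le D-1$, the vectors $f_y$ with $y\in\Gamma_i(x)$ span $U$.*

*Proof.* Suppose not. Since $S_i$ commutes with $H$, its kernel contains an eigenvector $u$ of $H$. As a function on $X$, $u$ vanishes at $x$ and on $\Gamma_i(x)$.

For $y\in\Gamma_i(x)$, equation (1) and the equation $Au=\theta u$, together with (3), give
$$c_id_i\langle C_y,u\rangle=b_id_{i+1}\langle B_y,u\rangle,\qquad c_i\langle C_y,u\rangle+b_i\langle B_y,u\rangle=0.$$
Since $d_i+d_{i+1}\ne0$, both inner products vanish.

Hence the restrictions of $u$ to the vertices at distance less than $i$ from $x$, and to those at distance greater than $i$, both lie in $EV$. The first vanishes on the spheres of radii $0,D-1,D$. The second vanishes on those of radii $0,1,2$. Applying (F2) to their squares shows that both are zero, a contradiction. ∎

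**Lemma 4.** *Let $Yu=su$ with $u\ne0$, and let $2\le i\le D-1$. Then $T(s)\ge0$. On $\Gamma_i(x)$, the function $\langle C_y,u\rangle$ is a multiple of $\langle f_y,u\rangle$ if and only if $T(s)=0$. The multiplier is $0$ if $g(s)=0$. If $g(s)\neq0$, then $W_i(s)>0$, and the multiplier is $g(s)\phi_i(s)/W_i(s)$.*

*Proof.* If $g(s)=0$, then $T(s)=0$ and $u\perp\operatorname{im}H$, so the claims hold.

Suppose $g(s)\ne0$, and scale $u$ so that $\|u\|^2=k$. Let $F,F^-,F^+$ be the functions $\langle f_y,u\rangle$, $\langle C_y,u\rangle$, $\langle B_y,u\rangle$ on $\Gamma_i(x)$. By Lemmas 2 and 3,
$$\mathbb E_iF^2=W_i>0,\qquad\mathbb E_iFF^-=g\phi_i,\qquad\mathbb E_iFF^+=g\psi_i,\qquad\mathbb E_iF^-F^+=gs.$$
Let $F^\pm_\perp$ be the components orthogonal to $F$. By (1), $c_id_iF_\perp^-=b_id_{i+1}F^+_\perp$. Therefore
$$\frac{c_id_i}{b_id_{i+1}}\,\mathbb E_i(F^-_\perp)^2=\mathbb E_iF^-_\perp F^+_\perp=\frac{g\,(sW_i-g\phi_i\psi_i)}{W_i}.$$
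Lemma 1(3) gives the equivalence, and the case $i=2$ gives $T(s)\geq0$. ∎

## 4. The conditions (c)–(f)

**Proposition 5.** *Let $D\ge3$. If $a_1^*\ne0$, then (c)–(f) are equivalent, and they imply both (a) and the constancy of all kite functions. If $a_1^*=0$, then all kite functions are constant.*

*Proof.* Assume $a_1^*\neq0$ until the last part.

**(c) ⇒ (e).** By (7), $P_y$ and $Q_y$ satisfy a fixed nontrivial relation at distance $i$. Its coefficients are not proportional to $(c_id_i,-b_id_{i+1})$, since otherwise (2) and Lemma 3 would make $H$ scalar.

Solving this relation together with (2) gives polynomials $\xi,\eta$ of degree at most 1 such that
$$C_y=\xi(Y)f_y,\quad B_y=\eta(Y)f_y\quad(y\in\Gamma_i(x)),\qquad c_id_i\xi-b_id_{i+1}\eta=g.$$
By Lemma 4, every eigenvalue of $Y$ is a root of $T$ and of $g\phi_i-\xi W_i$.

Suppose $Y$ has three distinct eigenvalues. Then $g\phi_i=\xi W_i$ identically, and hence $g\psi_i=\eta W_i$ identically. There are two cases.

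* If some eigenvalue is the root of $g$, then $\xi$ and $\eta$ vanish there, so they are scalar multiples of $g$. Then $\phi_i$ and $\psi_i$ are scalar multiples of $W_i$, contradicting their independence.
* Otherwise $H$ is invertible, and Lemma 2 gives $\eta(Y)\phi_i(Y)=Y$. So $\eta\phi_i=s$ identically. Then $g\phi_i\psi_i=sW_i$, contradicting $\Theta\ne0$.

**(e) ⇒ (d) and (a).** We first show that the eigenvalues do not depend on $x$. Since $H$ is not scalar, its minimal polynomial gives a relation
$$(H-g_1)^2+u_x(H-g_1)-v_xI=0$$
with scalars $u_x,v_x$.

For $z\in\Gamma(x)$ we get $\|(H-g_1)f_z\|^2=v_x(1-t_1^2)$. The left side is symmetric in $x,z$. So $v_x$ is constant, by connectivity.

The traces $\operatorname{tr}H=k(1-t_1^2)$ and $\operatorname{tr}H^2=g_1\operatorname{tr}H$ do not depend on $x$. Moreover
$$g_1\operatorname{tr}(H-g_1)=-\operatorname{tr}(H-g_1)^2\ne0.$$
Taking the trace of the quadratic relation now shows that $u_x$ is constant.

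Let $2\le i\le D-1$. Interpolating the two multipliers of Lemma 4 gives $C_y=\xi_i(Y)f_y$, where $\xi_i$ has degree at most 1 and is independent of $x,y$. Since $P_y\perp f_y$, this and (2) yield
$$P_y=p_i(H-g_i)f_y,\qquad Q_y=q_i(H-g_i)f_y,\tag{10}$$
with $p_i,q_i$ independent of $x,y$. This proves (a) and (d). Trivially (d) implies (c).

**(e) ⇔ (f).** The Terwilliger algebra $\mathcal T$ is generated by $A$ and the coordinate projections $E_j^*$ onto the spheres $\Gamma_j(x)$. An irreducible module $\mathcal W$ has dual endpoint 1 if $E_0\mathcal W=0\ne E\mathcal W$. It is thin if $\dim E_j^*\mathcal W\le1$ for all $j$.

The space $U$ is the sum of the spaces $E\mathcal W$ over the irreducible modules with dual endpoint 1. On $U$, the operator $H$ is a positive multiple of $EE_1^*E$. So each such $E\mathcal W$ contains an eigenvector of $H$.

Assume (e), and let $u$ be any eigenvector of $H$. By (1), (3) and (10), the span of the $E_j^*u$ is $A$-invariant, so it equals $\mathcal Tu$. Hence the modules in question are thin.

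Suppose two nonisomorphic ones, $\mathcal W$ and $\mathcal W'$, contain eigenvectors $u,u'$ with the same eigenvalue. Then $\mathcal T(u+u')=\mathcal W\oplus\mathcal W'$. The image of the left side under $E_2^*$ has dimension 1. By Lemma 3 that of the right side has dimension 2. This contradiction proves (f).

Assume (f). By Lemma 3, $E_2^*$ is injective on $U$. So each $E\mathcal W$ is spanned by one eigenvector $u$, whose eigenvalue depends only on the isomorphism class of $\mathcal W$. By thinness, $E_2^*AE_1^*u$ is a multiple of $E_2^*u$. Lemma 4 now gives (e).

**Kite functions.** Let $y\in\Gamma_i(x)$ and $w\in\Gamma_{i-1}(x)$ be adjacent, and put $\zeta=\zeta_i(y,x,w)$. By (3),
$$c_i\langle C_y+\delta_if_y,f_w\rangle=1+(c_i-1)t_2-c_it_{i-1}^2+d_2\zeta.$$
The following inner products depend only on $i$ (the last is present only for $i<D$):
$$\langle f_y,f_w\rangle=t_1-t_{i-1}t_i,\qquad\langle C_w,f_y\rangle=t_{i-1}-t_1t_i,\qquad\langle B_y,f_w\rangle=t_i-t_1t_{i-1}.\tag{11}$$
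By (1), it therefore suffices to show that either $\langle C_y,f_w\rangle$ or $h=\langle Hf_y,f_w\rangle$ depends only on $i$.

If $a_1^*=0$, this is clear from $H=g_*I$. Otherwise assume (10). There are four cases.

* *$i\ge3$ and $p_{i-1}\ne0$.* Then $\langle P_w,f_y\rangle$, which is known from (11), determines $h$.
* *$i\ge3$ and $p_{i-1}=0$.* By (3) and (4), $C_y=\sigma_{i-1}^-(C_y+\delta_if_y)$, and $\delta_i\ne0$. If $\sigma^-_{i-1}\ne1$, then $C_y$ is a fixed multiple of $f_y$. If $\sigma^-_{i-1}=1$, then $f_y=0$ and $h=0$.
* *$i=2$ and $q_2\ne0$.* Then $\langle Q_y,f_w\rangle$ determines $h$.
* *$i=2$ and $q_2=0$.* By (9), $H$ is scalar on its image, which contains $f_w$. So $Hf_w=g_1f_w$. ∎

## 5. Proof that (b) implies (c)

In this section $D\ge4$, $a_1^*\ne0$, and (b) holds. Put $K=H-g_2$.

The recurrence for the $t_i$ gives $t_{i-2}-t_{i+1}=(\beta+1)d_i$. Hence $\epsilon_3=d_3/d_2$, and $1+\epsilon_3\neq0$.

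Let $w\in\Gamma_2(x)$ and $y\in\Gamma_3(x)$ be adjacent. By (11), $\langle P_w,f_y\rangle$ does not depend on $y$. Averaging over $y$ with (3) shows that it equals $\kappa_2$. Likewise $\langle Q_y,f_w\rangle=\kappa_3$. Computing $\langle Hf_w,f_y\rangle$ from (2) in two ways gives
$$(g_3-g_2)(t_1-t_2t_3)=c_2d_2\kappa_2+b_3d_4\kappa_3-b_2d_3\langle Q_w,f_y\rangle-c_3d_3\langle P_y,f_w\rangle.\tag{12}$$

### 5.1. The case $\gamma^*\ne0$

Here $\kappa_2,\kappa_3\ne0$. So for $\partial(x,y)\in\{2,3\}$ we have $P_y=\lambda(x,y)Q_y$, for a unique scalar $\lambda(x,y)=\lambda(y,x)\ne0$. For a pair at distance 2, call this scalar its *colour*. By (7), it suffices to show that only one colour occurs.

In (12) we have $\langle Q_w,f_y\rangle=\kappa_2/\lambda(x,w)$ and $\langle P_y,f_w\rangle=\kappa_3\lambda(x,y)$. So $\lambda(x,w)$ is a fixed function of $\lambda(x,y)$. This has two consequences.

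* **(C1)** If $w,w'\in\Gamma_2(x)$ have a common neighbour in $\Gamma_3(x)$, then $\lambda(x,w)=\lambda(x,w')$.
* **(C2)** If $x_0x_1x_2x_3$ is a geodesic, then $\lambda(x_0,x_2)=\lambda(x_1,x_3)$.

Fix $x$, and call $\lambda(x,w)$ the colour of $w\in\Gamma_2(x)$. Put
$$\mathcal N(w)=\Gamma(w)\cap\Gamma_3(x),\qquad\mathcal O(w)=\Gamma_4(w)\cap\Gamma_2(x).$$
Both sets are nonempty. Applying (C2) twice shows that every vertex of $\mathcal O(w)$ has the colour of $w$.

Each $z\in\Gamma(x)\cap\Gamma_3(w)$ is at distance 4 from exactly $b_3$ vertices of $\mathcal N(w)$. It is also adjacent to exactly $b_3$ vertices of $\mathcal O(w)$. No other neighbour of $x$ has either relation to these sets. Hence
$$B_w=\operatorname*{av}_{y\in\mathcal N(w)}B_y=\operatorname*{av}_{v\in\mathcal O(w)}C_v.\tag{13}$$
For such $z$, (F3) gives
$$\operatorname*{av}_{v\in\Gamma(z)\cap\Gamma_4(w)}f_v-\operatorname*{av}_{y\in\Gamma(w)\cap\Gamma_4(z)}f_y=\epsilon_3(f_z-f_w).$$
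Averaging over $z$ and using (3), we get
$$\operatorname*{av}_{v\in\mathcal O(w)}f_v=(1+\epsilon_3)B_w+(\epsilon_2-\epsilon_3)f_w.\tag{14}$$

**Step 1: $Kf_w\ne0$ for all $w\in\Gamma_2(x)$.**

By (2), whether $Kf_w=0$ depends only on the colour of $w$. Suppose it holds for some colour. For every $w$ of that colour, (14) gives $B_w\in\ker K$, and then (1) gives $C_w\in\ker K$.

Take $y\in\mathcal N(w)$. By (C1), (3) and (4), both $C_y$ and $C_y+\delta_3f_y$ lie in $\ker K$. Hence $Hf_y=g_2f_y$. So $g_3=g_2$, contradicting (5).

Consequently, if $w$ has colour $\lambda$, then $C_w=\xi_\lambda(Y)f_w$ and $B_w=\eta_\lambda(Y)f_w$, where
$$\xi_\lambda=\sigma_2^-+\frac{\lambda\,(g-g_2)}{c_2d_2\lambda-b_2d_3},\qquad\eta_\lambda=\sigma_2^++\frac{g-g_2}{c_2d_2\lambda-b_2d_3}.\tag{15}$$
Both polynomials have degree exactly 1.

**Step 2: $\phi_2(Y)B_w=\psi_2(Y)C_w$, whatever the colour of $w$.**

Write $\Xi=\xi_\lambda(Y)$, where $\lambda$ is the colour of $w$. We derive two relations involving $\Xi$ and eliminate it. By (13) and (14),
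$$(1+\epsilon_3)\,\Xi B_w=B_w-(\epsilon_2-\epsilon_3)C_w.\tag{16}$$

Put $\rho=b_3d_4$ and $\tau=c_3d_3\delta_3$. For $y\in\mathcal N(w)$, (C1), (3) and (4) give $C_y=\Xi(C_y+\delta_3f_y)$. By (1) this becomes
$$(I-\Xi)(Hf_y+\rho B_y)=\tau\,\Xi f_y.$$
Average over $y\in\mathcal N(w)$, using (3) and (13):
$$\epsilon_2Hf_w+(H+\rho)B_w-\epsilon_2(H+\tau)C_w-(H+\rho+\tau)\,\Xi B_w=0.$$
Multiply by $1+\epsilon_3$, then substitute (16) and $Hf_w=c_2d_2C_w-b_2d_3B_w$. The result is $MB_w+NC_w=0$, where
$$\begin{aligned}M&=\epsilon_3(H+\rho)-\tau-\epsilon_2(1+\epsilon_3)b_2d_3,\\ N&=\epsilon_2(1+\epsilon_3)c_2d_2-\epsilon_3(1+\epsilon_2)(H+\tau)+(\epsilon_2-\epsilon_3)\rho.\end{aligned}$$

Since $\epsilon_3=d_3/d_2$, Lemma 1(2) gives
$$\epsilon_3\nu_1=(1+\epsilon_3)\nu_2-\nu_3,\qquad\epsilon_3\nu_1'=(1+\epsilon_3)\nu_2'-\nu_3'.\tag{17}$$
Here $\nu_1'=-d_1-b_1d_2\epsilon_1$, $\nu_2'=-b_2d_3\epsilon_2$ and $\nu_3'=\tau-\epsilon_3\rho$. Therefore
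$$M=\epsilon_3(H+\nu_1')=-b_1d_3\,\phi_2(Y).$$

Next, $1+\epsilon_3=\epsilon_2(d_1+d_2)/d_2$ and $\delta_3=d_2/(d_1+d_2+d_3)$. So $(1+\epsilon_3+\epsilon_2\epsilon_3)\delta_3=\epsilon_2$. Therefore
$$M+N=\epsilon_2\bigl[(1+\epsilon_3)\nu_2-\nu_3-\epsilon_3H\bigr]=\epsilon_2\epsilon_3(\nu_1-H)=b_1d_3\,\epsilon_2(Y-I).$$
Since $\psi_2-\phi_2=\epsilon_2(s-1)$, we get $N=b_1d_3\psi_2(Y)$. This proves Step 2.

**Step 3: different colours occupy different eigenspaces of $Y$.**

Call an eigenvalue $s$ *visible from $w$* if $f_w$ has a nonzero component in its eigenspace.

By (15) and (16), $f_w$ is annihilated by a polynomial in $Y$ of degree exactly 2. So at most two eigenvalues are visible from $w$. Since $\langle Kf_w,f_w\rangle=0$ and $Kf_w\ne0$, exactly two are visible, and $g(s)-g_2$ is positive for one and negative for the other. In particular $g(s)\neq g_2$ for both.

By Step 2 and (1), $W_2(Y)C_w=\phi_2(Y)Hf_w$. Let $s$ be visible from a vertex $w$ of colour $\lambda$.

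* If $g(s)\ne0$, then $W_2(s)>0$ by Lemma 4, and $\xi_\lambda(s)=g(s)\phi_2(s)/W_2(s)$.
* If $g(s)=0$, then $\xi_\lambda(s)=0$, because $C_w\in\operatorname{im}H$.

So $s$ determines $\xi_\lambda(s)$. By (15) and $g(s)\ne g_2$, it determines $\lambda$.

Hence, if $w,w'$ have different colours, then $f_w,C_w,B_w$ are orthogonal to $f_{w'},C_{w'},B_{w'}$.

**Step 4: vertices $w,w'\in\Gamma_2(x)$ with a common neighbour in $\Gamma(x)$ have the same colour.**

Suppose their colours differ. Put $n_{jl}=|\Gamma(x)\cap\Gamma_j(w)\cap\Gamma_l(w')|$, so that $n_{11}>0$.

If $n_{11}n_{33}>0$ or $n_{13}n_{31}>0$, choose $z,z'$ in the two corresponding sets. By (C2), both colours equal $\lambda(z,z')$, which is impossible. Hence $n_{33}=0$ and $n_{13}n_{31}=0$.

Step 3 gives
$$\begin{aligned}0&=b_2\langle B_w,f_{w'}\rangle=b_2d_1t_2+d_2n_{31},\\0&=b_2\langle B_{w'},f_w\rangle=b_2d_1t_2+d_2n_{13},\\0&=c_2\langle C_w,f_{w'}\rangle=c_2d_1t_2+d_2n_{11}-d_3n_{13}.\end{aligned}$$
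The first two equations force $n_{13}=n_{31}=0$ and $t_2=0$. The third then gives $n_{11}=0$, a contradiction.

**Step 5: there is only one colour.**

For any vertex $z$, the complement of the graph induced on $\Gamma(z)$ is regular of valency $b_1$. It is connected. Otherwise, two nonadjacent vertices of $\Gamma$ in one component would have all the vertices of another component as common neighbours. There are at least $b_1+1$ of these, contradicting $c_2\le b_1$ [BCN, 4.1.6].

Step 4 holds for every base vertex. So all nonadjacent pairs in $\Gamma(z)$ have a single colour $\lambda_z$. Every edge $zz'$ is the middle edge of a geodesic of length 3, so $\lambda_z=\lambda_{z'}$ by (C2). As $\Gamma$ is connected, only one colour occurs. Hence $\Phi_2(z_2)=0$.

### 5.2. The case $\gamma^*=0$

Now $P_y$ and $Q_y$ are orthogonal. So for each pair at distance 2 or 3, at least one of them is zero. The following lemma gives (c), by (7).

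**Lemma 6.** *Put $\Delta=t_2-t_1^2$.*

1. *If $\beta=2$, then $P_y=0$ for all pairs at distance 2.*
2. *If $\Delta=0$, then $Q_y=0$ for all pairs at distance 2.*
3. *If $\beta\ne2$ and $\Delta\ne0$, then $Q_y=0$ for all pairs at distance 3.*

*Proof.* We have $\beta t_1=1+t_2\ne0$ and $t_3=\beta t_2-t_1$. Hence
$$\sigma_2^-=1/\beta,\qquad\sigma_2^+(1-t_2^2)=t_3-t_1t_2=\beta\Delta,\qquad d_1-d_2=(\beta-2)t_1.$$
On $\Gamma_2(x)$ we have $P_yQ_y^{\mathsf t}=0$. So Lemma 2 gives
$$\sigma_2^+\,k\,\mathbb E_2\,P_yf_y^{\mathsf t}=k\,\mathbb E_2\,P_yB_y^{\mathsf t}=H\bigl(Y-\psi_2(Y)/\beta\bigr).\tag{18}$$

(1) Here $t_i=1-id_1$, $\psi_2=2s$ and $\Delta=-d_1^2\ne0$. By (18), $\mathbb E_2P_yf_y^{\mathsf t}=0$. Multiplying on the right by $K$ and using (2) gives $\mathbb E_2P_yP_y^{\mathsf t}=0$.

(2) Here $t_i=t_1^i$, $\psi_2=(1+t_1)s$ and $Q_y=B_y$. Equation (18) reads $0=\frac{d_1}{1+t_1^2}HY$. By Lemma 2, $\mathbb E_2Q_yf_y^{\mathsf t}=0$. Multiplying on the right by $K$ gives $\mathbb E_2Q_yQ_y^{\mathsf t}=0$.

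(3) We begin with two observations.

*First, $K$ is invertible.* The operator (9) for $i=2$ has trace $k\kappa_2=0$. Also $\operatorname{tr}H(H-g_1)=0$ and $\operatorname{tr}H>0$. So $\ell_2$ is a nonzero multiple of $g-g_1$.

Each $Q_y$ with $y\in\Gamma_2(x)$ lies in $\operatorname{im}K$: either it is zero, or $P_y=0$ and (2) applies. Hence a nonzero vector of $\ker K$ would be annihilated by (9), giving $g_2(g_2-g_1)=0$. But $g_2\ne g_1$ by (5). Also $g_2>0$ by Lemma 3, because $H$ is positive semidefinite and nonzero.

*Second, if $w\in\Gamma_2(x)$ and $y\in\Gamma_3(x)$ are adjacent, then $Q_w$ and $P_y$ are not both zero.* Otherwise (12) gives $t_1=t_2t_3$. Then $0=\kappa_2=\langle P_w,f_y\rangle=t_2-t_1t_3$. Subtracting gives $d_2(1+t_3)=0$, contrary to (F1).

Now suppose that $Q_y\ne0$ for some $y\in\Gamma_3(x)$. Then $P_y=0$. Choose a neighbour $w\in\Gamma_2(x)$ of $y$. By the second observation $Q_w\ne0$, so $P_w=0$. Put
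$$\mathcal A=\Gamma(w)\cap\Gamma_2(x),\qquad\mathcal S=\{v\in\mathcal A:Q_v=0\}.$$
By the second observation, every vertex of $\mathcal S$ is at distance 2 from $y$.

We compute modulo $f_w$. We have $C_w\equiv0$, $B_w\equiv Q_w$ and $Hf_w\equiv-b_2d_3Q_w$. By (F1) and (3),
$$\sum_{v\in\mathcal A}f_v\equiv-b_2Q_w.$$
Next, sum $f_z$ over all paths $w,v,z$ with $z\in\Gamma(x)$. For $v\in\Gamma(x)$, the sum of $f_z$ over $\Gamma(x)\cap\Gamma(v)$ is $-(I+b_1Y)f_v$. Grouping by $v$ on the left and by $z$ on the right gives
$$c_2\sum_{v\in\mathcal A}C_v-c_2(I+b_1Y)C_w=a_1c_2C_w-c_2(c_2C_w+b_2B_w).$$
Since $C_w=f_w/\beta$, this yields $\sum_{v\in\mathcal A}C_v\equiv b_2(\epsilon_3/\beta-1)Q_w$. Using $d_1+d_3=\beta d_2$, we obtain
$$\sum_{v\in\mathcal A}P_v\equiv b_2\Bigl(\frac{1+\epsilon_3}{\beta}-1\Bigr)Q_w=\frac{b_2(d_2-d_1)}{\beta d_2}\,Q_w.\tag{19}$$

For $v\in\mathcal A$, the quantity
$$c_2\langle C_v,f_w\rangle=c_2d_1t_2+d_2\,|\Gamma(x)\cap\Gamma(v)\cap\Gamma(w)|$$
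is symmetric in $v,w$. So $\langle P_v,f_w\rangle=\langle P_w,f_v\rangle=0$. Both sides of (19) are thus orthogonal to $f_w$, and (19) is an equality.

Now $P_v=0$ for $v\in\mathcal A\setminus\mathcal S$, and $c_2d_2P_v=Kf_v$ for $v\in\mathcal S$. Also $b_2d_3Q_w=-Kf_w$. Cancelling $K$ in (19) gives
$$\sum_{v\in\mathcal S}f_v=\frac{c_2(d_1-d_2)}{\beta d_3}\,f_w\ne0.$$
In particular $\mathcal S\neq\emptyset$. Take inner products with $f_w$ and with $f_y$, and eliminate $|\mathcal S|$:
$$(t_1-t_2^2)(t_1-t_2t_3)-t_2(1-t_3)(1-t_2^2)=0.$$
Substituting $t_3=t_1t_2+\beta\Delta$ and then $\beta t_1=1+t_2$, the left side becomes
$$\Delta(t_2^2-1+\beta t_2d_1)=-\beta d_2\Delta.$$
This is nonzero, a contradiction. ∎

This completes the proof of Theorem A.

## 6. Proofs of Theorems B, C and D

**Proof of Theorem B.** If $a_1^*=0$, the kite functions are constant by Proposition 5. If $a_1^*\neq0$, they are constant by Theorem A and Proposition 5. So $\Gamma$ is reinforced, and $E$ is DC by [NT, Lemma 16.4]. ∎

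**Proof of Theorem C.** The listed cases are Norton-balanced by [NT, Sections 7, 17, 23]. Conversely, let $E$ be Norton-balanced. The case $a_1^*=0$ was recalled in Section 1, so assume $a_1^*\ne0$.

*Suppose $\beta=2$.* Then $t_i=1-id_1$. So $\theta$ is the second largest eigenvalue, and $\Gamma$ has classical parameters with $b=1$ [BCN, Theorem 8.4.1]. For $D\ge4$, such a graph is a Hamming graph, a Johnson graph, a halved cube or a Doob graph [BCN, Theorem 6.1.1]. For halved cubes this idempotent has $a_1^*=0$. Doob graphs are not Norton-balanced [NT, Section 28]. So $\Gamma$ is a Hamming or Johnson graph.

*Suppose $\beta\ne2$.* We derive a contradiction. By Lemma 6 there is $i\in\{2,3\}$ with $Q_y=0$ for all pairs at distance $i$. By (9), $H$ has only one nonzero eigenvalue. It is not scalar, so it is singular.

Since $\sigma_i^+f_y=B_y\in\operatorname{im}H$, Lemma 3 forces $\sigma_i^+=0$. Then (9) gives $HY=0$. Thus $B_z=Yf_z=0$ for all $z\in\Gamma(x)$. Hence $\Delta=\langle B_z,f_z\rangle=0$, and $t_j=t_1^j$ for all $j$.

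For adjacent $z,z'\in\Gamma(x)$ we now have
$$0=b_1\langle B_z,f_{z'}\rangle=d_2\,|\Gamma(x)\cap\Gamma_2(z)\cap\Gamma(z')|.$$
So every local graph is a disjoint union of cliques.

The equation $c_jd_j-b_jd_{j+1}=(\theta-k)t_j$ becomes $c_j=-(k-b_j)t_1$ for $1\le j\le D$. Hence $t_1=-1/(a_1+1)$, $a_1\ge1$, and $a_j=a_1c_j$ for all $j$. By [BCN, Theorem 6.4.1], $\Gamma$ is a regular near $2D$-gon with at least three points on each line.

Each point lies on $c_D$ lines, and $c_D\ge3$. Indeed, otherwise $c_1=c_2=c_3=1$ and $b_1=b_2=b_3$, and the second equation of (17) reduces to $1+t_1=0$. So the near polygon is thick.

De Bruyn and Vanhove [DV] proved that a thick $Q$-polynomial regular near $2D$-gon with $D\ge4$ is a Hamming graph or a dual polar graph. Since $\theta<0$, the idempotent $E$ gives a second $Q$-polynomial structure. Among these graphs with $a_1>0$, only ${}^2A_{2D-1}(q)$ has one (Dickie; see [MK]). That structure is almost dual-bipartite [NT, Section 20], contradicting $a_1^*\ne0$. ∎

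**Proof of Theorem D.** We use a trace argument of the kind in [GK2].

The Gram matrix of the $f_z$ with $z\in\Gamma(x)$ is $(1-t_2)I+d_2\tilde A+(t_2-t_1^2)J$, where $\tilde A$ is the adjacency matrix of the local graph. It has the same nonzero eigenvalues as $H$. So if $\mu-1$ is a nonprincipal eigenvalue of $\tilde A$ and $d_1+d_2\mu\ne0$, then $\mu$ is an eigenvalue of $R=-b_1Y$.

Write $[j]_b=(b^j-1)/(b-1)$. The graphs in question have classical parameters $(D,b,\alpha,\beta_0)$ equal to
$$(D,\,q,\,q,\,q[D]_q)\qquad\text{or}\qquad(D,\,q^2,\,q^2+q,\,q[2D\mp1]_q).$$
Let $E$ be the associated $Q$-polynomial idempotent. Then $d_{i+1}=d_i/b>0$, $c_2=(b+1)(\alpha+1)$ and $b_i=([D]_b-[i]_b)(\beta_0-\alpha[i]_b)$ [BCN, Sections 6.1, 8.4]. Substitution gives
$$T(-\mu/b_1)=-\frac{d_2^3d_3(b+1)}{b\,b_1^2}\,\mu(\mu+b)(\mu-\mu_1)(\mu-\mu_2),$$
where $\mu_1=\beta_0-\alpha$ and $\mu_2=\alpha([D]_b-1)$.

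Put $\mu_0=\min(\mu_1,\mu_2)$. This equals $q^2[D-1]_q$ for $J_q(2D,D)$ and $q^3[n-3]_q$ for $\frac12D_n(q)$. By Lemma 4, $R$ has no eigenvalue in the interval $(0,\mu_0)$. Hence
$$\operatorname{tr}R(R-\mu_0)\ge0,$$
with equality if and only if every eigenvalue of $R$ is $0$ or $\mu_0$. This trace depends only on the intersection numbers, because $\dim U$, $\operatorname{tr}H$ and $\operatorname{tr}H^2$ do.

We evaluate it on $J_q(2D,D)$ and $\frac12D_n(q)$ themselves. Their local graphs are the $q$-clique extensions of the $[D]_q\times[D]_q$ grid and of $J_q(n,2)$, respectively. These have nonprincipal eigenvalues $-1$ and $\mu_0-1$. So $0$ and $\mu_0$ are eigenvalues of $R$, and in particular $a_1^*\ne0$. These graphs satisfy (d) by [NT, Sections 19, 21]. By Proposition 5, $R$ has no other eigenvalue, so the trace is zero.

Therefore every graph with the same intersection numbers satisfies (e), and Proposition 5 applies. ∎

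**Remark on $D=3$.** Let $D=3$ and let $E$ be Norton-balanced. Suppose that the subgraphs $\Gamma(x)\cap\Gamma(y)$ with $\partial(x,y)=2$ all have the same number of edges. Then $\|P_y\|$ is constant at distance 2. So either $P_y=0$ always, or $Q_y=\kappa_2P_y/\|P_y\|^2$ always. Hence (c) holds, and the kite functions are constant by Proposition 5. What remains open in the conjecture is exactly whether this edge count must be constant when $D=3$.

## References

[BCN] A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[DV] B. De Bruyn, F. Vanhove, On $Q$-polynomial regular near $2d$-gons, *Combinatorica* 35 (2015).

[GK1] A. L. Gavrilyuk, J. H. Koolen, The Terwilliger polynomial of a $Q$-polynomial distance-regular graph and its application to the pseudo-partition graphs, arXiv:1403.4027.

[GK2] A. L. Gavrilyuk, J. H. Koolen, On a characterization of the Grassmann graphs, arXiv:1806.02652.

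[MK] J. Ma, J. H. Koolen, Twice $Q$-polynomial distance-regular graphs of diameter 4, arXiv:1405.2546.

[NT] K. Nomura, P. Terwilliger, The Norton-balanced condition for $Q$-polynomial distance-regular graphs, *Electron. J. Combin.* 32(1) (2025), P1.49. Our numbering follows arXiv:2404.09346.

[T1] P. Terwilliger, A characterization of $P$- and $Q$-polynomial association schemes, *J. Combin. Theory Ser. A* 45 (1987), 8–26.

[T2] P. Terwilliger, The Norton algebra of a $Q$-polynomial distance-regular graph, arXiv:2006.04997.

[TW] P. Terwilliger, J. Williford, Strengthening the balanced set condition for the distance-regular graph of the bilinear forms, arXiv:2601.19163.
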